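\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RCap}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title[Brunn--Minkowski without potentials]{Brunn--Minkowski for Riesz capacity on the line, without potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Short proofs are given for the Clark--Laugesen theorem that Riesz capacity
is superadditive on compact subsets of the line, and for its equality
cases. The inequality comes from sorting two finite lists of points and
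adding them term by term. The equality cases need no potential theory:
carrying mass $\eps$ across a gap costs energy of order $\eps^2$ in a
summand but saves energy of order $\eps$ in the sum.
\end{abstract}

\maketitle

\section{\bf Introduction and main results}\label{sec:introduction}

Length is superadditive under Minkowski addition of compact subsets of the
line. Clark and Laugesen \cite{CL} recently showed that the same is true of
the capacity $\RCap_p$ associated with the Riesz kernel $|x-y|^{-p}$, and
they found the cases of equality. This note gives simpler proofs of both
their theorems, in full generality. Throughout,
$K+L=\{x+y:x\in K,\ y\in L\}$.

\begin{theorem}[Superadditivity; Clark--Laugesen]\label{thm:BM}
Let $p<1$, and let $K,L\subset\R$ be compact and nonempty. Then
\begin{equation}\label{eq:BM}
 \RCap_p(K+L)\ge\RCap_p(K)+\RCap_p(L),
\end{equation}
and the two sides agree when $p\le-1$.
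\end{theorem}

Section~\ref{sec:proof} obtains \eqref{eq:BM} as the limit of a stronger
inequality for $n$-point diameters, whose proof is one application of
Minkowski's inequality for finite sums. The equilibrium measures, quantile
maps and rescaling of the original proof are not needed there, nor are
separate arguments for zero capacity and for the three signs of $p$.

\begin{theorem}[Cases of equality; Clark--Laugesen]\label{thm:equality}
Let $-1<p<1$, and let $K,L\subset\R$ be compact and nonempty. When $p\ge0$,
assume that their capacities do not both vanish. Then \eqref{eq:BM} is an
equality precisely when $K$ or $L$ is a single point, or $K$ and $L$ are
both intervals.
\end{theorem}

The larger saving comes in this second theorem. Its proof in \cite{CL} rests
on a lemma about equilibrium supports, drawn from Frostman's two
inequalities, a maximum principle and a result on exceptional sets, and it
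treats $p<0$ and $p\ge0$ separately. Section~\ref{sec:equality} uses neither
that lemma nor any of its ingredients. One elementary convexity estimate
serves for all exponents.

\subsection*{Definitions}

Let $\PP(K)$ be the set of Borel probability measures on a nonempty compact
set $K\subset\R$. The capacity $\RCap_p(K)$ is the largest value, over
$\mu\in\PP(K)$, of
\[
 \left(\iint|x-y|^{-p}\,d\mu\,d\mu\right)^{\!-1/p}\quad(p\ne0),
 \qquad
 \exp\iint\log|x-y|\,d\mu\,d\mu\quad(p=0),
\]
where a divergent integral gives the value $0$. Maximizers exist by weak-$*$
compactness and semicontinuity, and are known as equilibrium measures.
Clearly $\RCap_p(aK+b)=|a|\RCap_p(K)$.

A single kernel covers all exponents. Put
\[
 k(r)=\int_r^1s^{-p-1}\,ds\quad(r\ge0),
 \qquad
 I(\mu)=\iint k(|x-y|)\,d\mu(x)\,d\mu(y),
\]
and call $I(\mu)$ the energy of $\mu$. Thus $k(r)=(r^{-p}-1)/p$ for $p\ne0$
and $k(r)=\log(1/r)$ for $p=0$. The function
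$k:[0,\infty)\to(-\infty,\infty]$ is continuous and strictly decreasing, with
$k(1)=0$, and the definition of capacity becomes
\begin{equation}\label{eq:cap}
 k\bigl(\RCap_p(K)\bigr)=\min_{\mu\in\PP(K)}I(\mu).
\end{equation}

\subsection*{Structure of the paper}

Earlier work and the sources of the ideas are described in
Section~\ref{sec:literature}. The proofs occupy Sections~\ref{sec:proof}
and~\ref{sec:equality}, which can be read independently.

\section{\bf Background and prior work}\label{sec:literature}

Capacitary Brunn--Minkowski inequalities go back to Pommerenke \cite{P59},
for logarithmic capacity of planar continua, and Borell \cite{B83}, for
Newtonian capacity of convex bodies. Akman \cite{A26} extended both results
to all compact sets, with equality cases, and so covered $p=0$ in the
theorems above. The full range on the line is due to Clark and Laugesen
\cite[Theorems 1 and 2]{CL}. Their companion paper \cite{CLhigher} treats
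$n-1\le p<n$ in $\R^n$ by a comparison argument for a degenerate elliptic
equation, which for $n=1$ gives a second, longer proof when $0<p<1$.

The closest work is \cite{CL}, and we keep its central observation that
distances add when points are paired in increasing order. The sorted lists of
Section~\ref{sec:proof} are a finite form of the quantile coupling used
there. That coupling gives McCann's displacement interpolation \cite{McC97},
along which logarithmic and Riesz energies on the line were known to be
convex \cite{Bl04,CFP12}. The diameter formula for $p\le-1$, which we
reprove, is from \cite[Theorem 1.1(b)]{CLproperties}.

Lemma~\ref{lem:remainder} below is the coupling argument of \cite{CL} with a
second order remainder retained. For the logarithmic kernel, such remainders
appear in Erbar--Huesmann--Lebl\'e \cite{EHL21}, and Ledoux--Popescu
\cite{LP09} use monotone transport to bound transport cost by excess energy.
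What is added here is that the remainder, applied to measures that are
\emph{not} in equilibrium, rules out gaps. This step is modeled on the known
fact that Talagrand's quadratic transport inequality forces a measure to have
connected support; see Gozlan \cite{G12} for that inequality on the line. The
normalization in Section~\ref{sec:equality} and the subsets of the sum
examined in Steps 1 and 3 are taken from \cite{CL}. The sliding used in those
steps is an instance of the classical principle that increasing distances
lowers energy.

\section{\bf Proof of the inequality, Theorem~\ref{thm:BM}}\label{sec:proof}

\subsection*{Two classical facts}

Assume $-1<p<1$. For a vector $a\in[0,\infty)^N$, let
\[
 M(a)=\Bigl(\frac1N\sum_{l=1}^Na_l^{-p}\Bigr)^{\!-1/p}
\]
be its power mean of order $-p$. As usual, $M$ is the geometric mean when
$p=0$, and $M(a)=0$ when $p\ge0$ and some entry vanishes. Since $-p<1$,
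Minkowski's inequality \cite[Theorems 10 and 24]{HLP52} reads
\begin{equation}\label{eq:minkowski}
 M(a+b)\ge M(a)+M(b).
\end{equation}

For $n\ge2$, the $n$-point diameter of $K$ is
\[
 d_n(K)=\sup\bigl\{M\bigl((x_j-x_i)_{i<j}\bigr):
 x_1\le\dots\le x_n\text{ in }K\bigr\}.
\]
The second fact is that capacity equals transfinite diameter:
\begin{equation}\label{eq:fekete}
 \RCap_p(K)=\lim_{n\to\infty}d_n(K).
\end{equation}
This is the theorem of Fekete, Szeg\H{o} and Choquet. In the form proved in
\cite[Section 3]{FN08}, it says that if $K$ is compact and
$\kappa:K\times K\to(-\infty,\infty]$ is symmetric and lower semicontinuous,
then
\[
 \lim_{n\to\infty}\ \min_{x\in K^n}\binom n2^{\!-1}\sum_{i<j}\kappa(x_i,x_j)
 =\min_{\mu\in\PP(K)}\iint\kappa\,d\mu\,d\mu .
\]
Points may be repeated and $K$ may be finite. Choosing
$\kappa(x,y)=k(|x-y|)$ gives $k(d_n(K))\to k(\RCap_p(K))$, which is
\eqref{eq:fekete}.

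\subsection*{Sorting and adding}

Take $x_1\le\dots\le x_n$ in $K$ and $y_1\le\dots\le y_n$ in $L$. Then
$x_1+y_1\le\dots\le x_n+y_n$ in $K+L$, and so \eqref{eq:minkowski} gives
\[
 d_n(K+L)\ge M\bigl((x_j-x_i+y_j-y_i)_{i<j}\bigr)
 \ge M\bigl((x_j-x_i)_{i<j}\bigr)+M\bigl((y_j-y_i)_{i<j}\bigr).
\]
Hence
\[
 d_n(K+L)\ge d_n(K)+d_n(L),\qquad n\ge2,
\]
and letting $n\to\infty$ proves \eqref{eq:BM}.

\subsection*{The diameter range}

Let $p\le-1$, and suppose first that $\min K=0$ and $\max K=1$. For
$x,y\in[0,1]$,
\[
 |x-y|^{-p}\le|x-y|\le x(1-y)+y(1-x).
\]
If $\mu\in\PP(K)$ has mean $m$, it follows that
$\iint|x-y|^{-p}\,d\mu\,d\mu\le2m(1-m)\le1/2$. Equal masses at $0$ and $1$
attain the value $1/2$. By translation and scaling,
$\RCap_p(K)=2^{1/p}\diam K$ for every nonempty compact $K$, the case of a
point being trivial. Diameters add under Minkowski addition, and so
\eqref{eq:BM} is an equality. \qed

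\section{\bf Proof of the equality cases, Theorem~\ref{thm:equality}}\label{sec:equality}

Fix $-1<p<1$. We use two ways of lowering energy.

The first is \emph{sliding}. Suppose a compactly supported probability
measure $\mu$ has finite energy and $0<\mu((z,\infty))<1$. Move the part of
$\mu$ on $(z,\infty)$ a distance $\delta>0$ to the right. Distances within
each part are unchanged and distances between the parts grow by $\delta$.
Since $k$ is strictly decreasing, the energy strictly decreases.

The second is to add sorted lists that are out of step with each other. The
sorted list of a measure $\mu\in\PP(K)$ is its quantile function
\[
 f_\mu(u)=\min\{x:\mu((-\infty,x])\ge u\},\qquad0<u<1,
\]
which is nondecreasing, takes values in $K$, and has distribution $\mu$ under
Lebesgue measure. For a bounded measurable function $w$ on $(0,1)$, write
\[
 \Var w=\int_0^1w^2\,du-\Bigl(\int_0^1w\,du\Bigr)^{\!2}
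 =\frac12\int_0^1\!\!\int_0^1\bigl(w(u)-w(v)\bigr)^2\,du\,dv.
\]

\begin{lemma}[Convexity with remainder]\label{lem:remainder}
Let $K,L\subset\R$ be compact and nonempty, and let $C=(1-t)K+tL$ with
$0<t<1$. There is a constant $c>0$ such that
\begin{equation}\label{eq:remainder}
 k\bigl(\RCap_p(C)\bigr)+c\Var(f_\mu-f_\nu)\le(1-t)I(\mu)+tI(\nu)
\end{equation}
for all $\mu\in\PP(K)$ and $\nu\in\PP(L)$.
\end{lemma}

\begin{proof}
Choose $R$ larger than the diameters of $K$ and $L$. Because
$k''(r)=(1+p)r^{-p-2}$ is positive and decreasing, $k(r)-k''(R)r^2/2$ is
convex on $[0,R]$. With $c=t(1-t)k''(R)$, this says
\[
 k\bigl((1-t)r+ts\bigr)+\frac c2(r-s)^2\le(1-t)k(r)+tk(s),
 \qquad r,s\in[0,R].
\]
Take $r=f_\mu(v)-f_\mu(u)$ and $s=f_\nu(v)-f_\nu(u)$, and average over the
triangle $0<u<v<1$. The right side becomes $(1-t)I(\mu)+tI(\nu)$, and the
quadratic term becomes $c\Var(f_\mu-f_\nu)$. The first term becomes the
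energy of the distribution of $(1-t)f_\mu+tf_\nu$. That distribution belongs
to $\PP(C)$, and so its energy is at least $k(\RCap_p(C))$ by \eqref{eq:cap}.
\end{proof}

\subsection*{Sufficiency}

Adding a single point translates a set, and a point has capacity zero. The
capacity of an interval is a fixed multiple of its length, and lengths of
intervals add. In both situations \eqref{eq:BM} is an equality.

\subsection*{Necessity}

Assume that \eqref{eq:BM} is an equality and that neither set is a single
point. We show that both are intervals. One of the sets, say $K$, has
positive capacity: by hypothesis if $p\ge0$, and by testing with two point
masses if $p<0$.

\smallskip
\emph{Step 1: both capacities are positive.}
An equilibrium measure of $K$ has energy $k(\RCap_p(K))<k(0)$, so it has
finite energy and is not a point mass. Choose $y<y'$ in $L$. Translate the
measure by $y$, cut it into left and right parts of positive mass, and slide
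the right part by $y'-y$. The new measure has smaller energy and lies on
$(K+y)\cup(K+y')\subset K+L$. Thus $\RCap_p(K+L)>\RCap_p(K)$, and equality in
\eqref{eq:BM} gives $\RCap_p(L)>0$.

Now put $t=\RCap_p(L)/(\RCap_p(K)+\RCap_p(L))$, and then rescale $K$ and $L$
to have capacity $1$. The set $C=(1-t)K+tL$ is the original sum divided by
the sum of the original capacities, and so it too has capacity $1$. Hence the
least energy on each of $K,L,C$ is $k(1)=0$.

\smallskip
\emph{Step 2: the equilibrium support has no gap.}
Let $\mu,\nu$ be equilibrium measures of $K,L$. Lemma~\ref{lem:remainder}
gives $\Var(f_\mu-f_\nu)=0$. After translating $L$ we may therefore assume
$\mu=\nu$. Applied to $\nu$ and an arbitrary measure on $K$, the lemma now
yields
\begin{equation}\label{eq:transport}
 c\Var(f_\sigma-f_\mu)\le(1-t)I(\sigma),\qquad\sigma\in\PP(K).
\end{equation}

Suppose $\supp\mu$ contains points $\alpha<\beta$ but no point between them.
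Write $\mu=m\mu_-+(1-m)\mu_+$, where $0<m<1$ and $\mu_-,\mu_+$ are
probability measures on $(-\infty,\alpha]$ and $[\beta,\infty)$. Carry mass
$\eps$ across the gap by setting
\[
 \sigma_\eps=(m+\eps)\mu_-+(1-m-\eps)\mu_+\in\PP(K),\qquad-m<\eps<1-m.
\]
The energy $I(\sigma_\eps)$ is a polynomial in $\eps$ of degree at most $2$,
whose coefficients are finite because $k(|x-y|)$ is
$(\mu\times\mu)$-integrable. It is nonnegative on this interval and vanishes
at $\eps=0$. Hence $I(\sigma_\eps)=A\eps^2$ for some constant $A$.

On the other hand, if $\eps>0$ then $f_{\sigma_\eps}\le\alpha$ and
$f_\mu\ge\beta$ on $(m,m+\eps)$. Also
$\int_0^1(f_{\sigma_\eps}-f_\mu)\,du=B\eps$, where
$B=\int x\,d\mu_--\int x\,d\mu_+$. Thus \eqref{eq:transport} implies
\[
 c\bigl((\beta-\alpha)^2\eps-B^2\eps^2\bigr)\le(1-t)A\eps^2,
\]
which is false for small $\eps>0$. Therefore $\supp\mu$ is an interval
$[a,b]$, with $a<b$ since $\mu$ is not a point mass. This interval lies in
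$K\cap L$, and hence in $C$.

\smallskip
\emph{Step 3: the sets have no other points.}
Suppose $x\in K$ and $x>b$. Put $z=(1-t)b+ta\in(a,b)$ and
$\delta=(1-t)(x-b)>0$. Then
\[
 [z,b]+\delta=(1-t)x+t[a,b]\subset C.
\]
Since $\supp\mu=[a,b]$, there is mass on both sides of $z$. Sliding the part
of $\mu$ on $(z,b]$ by $\delta$ produces a measure in $\PP(C)$ with energy
less than $I(\mu)=0$, which is impossible. Points $x<a$ are excluded by
reflection, and so $K=[a,b]$. The same argument with $t$ and $1-t$
interchanged gives $L=[a,b]$. The original sets differ from these by dilation
and translation, and so they are intervals. \qed

\medskip
\emph{Note.} This section uses nothing from Section~\ref{sec:proof}. It also
contains \eqref{eq:BM} for $-1<p<1$, by the route of \cite{CL}. Indeed, for
any two sets of positive capacity, rescaled as after Step 1, inserting
equilibrium measures into \eqref{eq:remainder} gives $\RCap_p(C)\ge1$; and
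if one capacity vanishes then \eqref{eq:BM} follows from monotonicity and
translation invariance. Together with the paragraph on the diameter range,
this section therefore proves both theorems from the definition of capacity,
without \eqref{eq:minkowski} or \eqref{eq:fekete}.

\end{document}
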